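\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\W{{\mathcal W}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Waring problem for multilinear polynomials]{The Waring Problem for Multilinear Polynomials on Matrices of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an algebraically closed field whose characteristic does not divide $n$, and let $f$ and $g$ be multilinear polynomials, of any degrees, that have nonscalar values in $M_n(F)$. Then every matrix is a product, and every trace zero matrix is a commutator, of a value of $f$ and a value of $g$, while the sums of such values form a vector space. Thus the L'vov--Kaplansky conjecture holds, for every $n$, for the product and the commutator of two such polynomials in disjoint variables. Over an arbitrary field, every trace zero matrix is a sum of three values of $f$.
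\end{abstract}

\maketitle

\section{Introduction}

A theorem of Larsen, Shalev, and Tiep \cite{LST} says that $w_1(G)w_2(G)=G$ whenever $w_1,w_2$ are nontrivial words and the finite non-abelian simple group $G$ is large enough. Its counterparts for a nonconstant noncommutative polynomial $f$ of degree $m$, evaluated in $M_n(\C)$, carry a similar restriction on the size. Bre\v sar and \v Semrl \cite{BS2} expressed every trace zero matrix as a linear combination of three values of $f$ when $n\ge m-1$. Bre\v sar and Vol\v ci\v c \cite{BV} lowered three to two for large $n$, and also wrote every nonscalar invertible matrix of large size as a product of two values.

For multilinear $f$, no restriction on $n$ should be necessary. The L'vov--Kaplansky conjecture asserts that the image of $f$ in $M_n(F)$ is always a vector space. Over $\C$ it was proved for $n=2$ by Kanel-Belov, Malev, and Rowen \cite{KMR1}, and recently by Vitas \cite{V} for $n$ large in terms of $m$. See \cite{BM} for a survey. The present paper is about what can be said when $n$ and $m$ are unrelated.

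We do not settle the conjecture. We do, however, solve the Waring problem with two factors in every size. Suppose that $F$ is algebraically closed, that its characteristic does not divide $n$, and that the multilinear polynomials $f$ and $g$ have nonscalar values in $M_n(F)$. We will show that
$$
\{BC\}=M_n(F)\quad\text{and}\quad \{BC-CB\}={\rm sl}_n(F),
$$
and that $\{B+C\}$ is one of these two spaces, where $B$ runs over the values of $f$ and $C$ over the values of $g$. In particular, the conjecture is true for $fg$ and $[f,g]$ when $f$ and $g$ have no variable in common, and for each $n$ it reduces to irreducible polynomials. Products of this kind were singled out in connection with the conjecture by Lee and Son \cite[Section 4]{LS}, and the case of $[X_1,X_2][X_3,X_4]$ is a theorem of Botha \cite{Bo}. We will also show that, for multilinear polynomials with a nonscalar value, the theorem of \cite{BS2} holds for every $n$ and over every field, finite fields included.

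Section 2 contains the linear algebra, part of which rests on theorems of Fillmore and Sourour. The results on polynomials are stated and proved in Section 3. The starting point there is a cyclic substitution introduced in \cite{KMR2}. Equivariant intersection theory allows us to determine its image exactly, including the singular matrices in it.

\section{Two linear algebraic results}

Throughout, $n\ge 2$, $\A=M_n(F)$, and ${\rm sl}_n(F)$ is the space of matrices in $\A$ with trace zero. The matrix units are denoted by $e_{k,l}$, and their indices are read modulo $n$. For $j\in\Z/n\Z$ we set
$$
\A_j={\rm span}\,\{e_{k,k+j}\,|\,k=1,\dots,n\}.
$$
Then $\A_i\A_j\subseteq \A_{i+j}$. Let $\W$ be the set of matrices that are similar to an element of $\A_1$. Recall that a matrix is {\em nonderogatory} if its minimal polynomial has degree $n$, and that nonderogatory matrices with equal characteristic polynomials are similar. This section is devoted to the next two theorems.

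\begin{theorem}\label{lin1}
Let $F$ be an algebraically closed field whose characteristic does not divide $n$, and let $T\in\A$.
\begin{enumerate}
\item[(a)] There exist $B,C\in\W$ such that $T=BC$.
\item[(b)] If $\tr T=0$, then there exist $B,C\in \W$ such that $T=[B,C]$.
\item[(c)] If $T$ is nonscalar, $D\in\A$ has $n$ distinct eigenvalues, and $\tr D=\tr T$, then $T=B+C$ with $B$ similar to $D$ and $C\in\W$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lin2}
Let $F$ be any field, let $n\ge 3$, and let $B_0,C_0\in{\rm sl}_n(F)$ be nonderogatory. Then every $T\in{\rm sl}_n(F)$ is of the form
$$T=B+C+R,$$
where $B$ is similar to $B_0$, $C$ is similar to $C_0$, and $R$ is nilpotent of rank at most one.
\end{theorem}

Our first lemma collects three known results, valid over any field. Part (a) is due to Fillmore \cite{Fi} (compare \cite[Lemma 2.8]{BS2}), and part (b) to Sourour \cite{S1}. Part (c) is taken from \cite{S2}; the complex case goes back to Wu \cite{W}.

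\begin{lemma}\label{known}
Let $T\in\A$.
\begin{enumerate}
\item[(a)] If $T$ is nonscalar and $\mu_1,\dots,\mu_n\in F$ have sum $\tr T$, then $T$ is similar to a matrix with diagonal $\mu_1,\dots,\mu_n$.
\item[(b)] If $T$ is nonscalar and invertible and $\beta_k,\gamma_k\in F$ satisfy $\prod_{k=1}^n\beta_k\gamma_k=\det T$, then $T=BC$, where $B$ has the eigenvalues $\beta_1,\dots,\beta_n$ and $C$ has the eigenvalues $\gamma_1,\dots,\gamma_n$.
\item[(c)] If $T$ is singular and is not a nonzero nilpotent $2\times2$ matrix, then $T$ is a product of two nilpotent matrices.
\end{enumerate}
\end{lemma}

We write $J_n=e_{2,1}+e_{3,2}+\dots+e_{n,n-1}$.

\begin{lemma}\label{comm}
Let $T=(t_{k,l})$ be upper triangular, and suppose that $\sum_{k=1}^{n-d}t_{k,k+d}=0$ for $d=0,\dots,n-1$. Then $T=[N,J_n]$ for some strictly upper triangular $N$.
\end{lemma}

\begin{proof}
For $1\le k\le l\le n-1$ we have $[e_{k,l+1},J_n]=e_{k,l}-e_{k+1,l+1}$. The assumption says that $T$ lies in the span of these differences.
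\end{proof}

By a {\em Hessenberg matrix} we will mean a matrix $H=(h_{k,l})$ such that $h_{k,l}=0$ for $k>l+1$ and $h_{l+1,l}\ne0$ for $l=1,\dots,n-1$. The following fact is standard.

\begin{lemma}\label{hess}
Let $H$ be a Hessenberg matrix and let $D$ be a nonderogatory matrix with $\tr D=\tr H$. Then one can change the entries $h_{1,n},\dots,h_{n-1,n}$ so as to obtain a matrix similar to $D$.
\end{lemma}

\begin{proof}
Let $p_k$ be the characteristic polynomial of the upper-left $k\times k$ corner of $H$, with $p_0=1$. Expansion along the last column gives
$$
p_n(s)=(s-h_{n,n})p_{n-1}(s)-\sum_{k=1}^{n-1}h_{k,n}\Bigl(\prod_{l=k}^{n-1}h_{l+1,l}\Bigr)p_{k-1}(s).
$$
The polynomials $p_0,\dots,p_{n-2}$ form a basis of the polynomials of degree at most $n-2$. Hence the $h_{k,n}$, $k<n$, can be chosen so that $p_n$ is the characteristic polynomial of $D$. Finally, a Hessenberg matrix is nonderogatory, since the first basis vector is cyclic for it.
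\end{proof}

\begin{proof}[Proof of Theorem \ref{lin1}]
By the Jordan normal form, $\W$ contains all nilpotent matrices. Let $\varepsilon\in F$ be a primitive $n$th root of unity. The matrix $S=\sum_k e_{k,k+1}\in\A_1$ has the distinct eigenvalues $\varepsilon,\dots,\varepsilon^n$. Therefore $\W$ also contains every matrix with the eigenvalues $\mu\varepsilon,\dots,\mu\varepsilon^n$, where $\mu\neq0$.

(a) A scalar matrix $\lambda I$ equals $(\lambda S)S^{-1}$, and both factors lie in $\W$. If $T$ is nonscalar and invertible, choose $\mu$ with $\mu^n\prod_k\varepsilon^{2k}=\det T$ and apply Lemma \ref{known}(b) with $\beta_k=\mu\varepsilon^k$ and $\gamma_k=\varepsilon^k$. If $T$ is singular, Lemma \ref{known}(c) applies unless $n=2$ and $T$ is similar to $e_{1,2}$. In that case we use $e_{1,2}=\diag(1,-1)e_{1,2}$.

(b) We may take $T$ in upper triangular Jordan form, with equal eigenvalues placed next to each other. If we can make the sum of the superdiagonal entries zero without changing the similarity class or the other entries, then Lemma \ref{comm} shows that $T$ is a commutator of two nilpotent matrices.

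Suppose that $T$ has at least two distinct eigenvalues. Then $T=T_1\oplus T_2$, where $T_1$ and $T_2$ have no eigenvalue in common. The equation $T_1Y-YT_2=Z$ is solvable for every $Z$, so $T$ is similar to
$$
\left[\begin{matrix}T_1&Z\cr 0&T_2\end{matrix}\right]
$$
for every $Z$. The lower-left entry of $Z$ lies on the superdiagonal, and we use it to make the sum zero.

If $T$ has only one eigenvalue, then this eigenvalue is $0$. A diagonal similarity replaces the nonzero superdiagonal entries by arbitrary nonzero scalars. Their sum can thus be made zero, unless there is exactly one of them. This leaves the nilpotent matrices of rank one, which form a single similarity class. For these we use $e_{1,3}=[e_{1,2},e_{2,3}]$ if $n\ge3$, and $e_{1,2}=[\frac12\diag(1,-1),e_{1,2}]$ if $n=2$.

(c) By Lemma \ref{known}(a) we may assume that the diagonal of $T$ lists the eigenvalues of $D$. Let $C$ be the strictly lower triangular part of $T$, and let $B=T-C$.
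\end{proof}

\begin{proof}[Proof of Theorem \ref{lin2}]
We claim that, up to similarity, $T=B'+C'$, where each of $B',C'$ has trace zero and becomes a Hessenberg matrix after a permutation of the first $n-1$ basis vectors. The two permutations may differ.

For scalar $T$ take $B'=J_n$ and $C'=T-J_n$. For nonscalar $T$, pick a linear functional $\varphi$ on $F^n$ such that $\varphi$ and $\varphi T$ are linearly independent. As $n\ge3$, the dual space has a basis $\varphi_1,\dots,\varphi_n$ with $\varphi_n=\varphi$ and $\varphi_1+\varphi_{n-1}=\varphi T$. In the corresponding basis of $F^n$,
$$
T=\left[\begin{matrix}T_0&w\cr u+v&0\end{matrix}\right],\qquad u=(0,\dots,0,1),\quad v=(1,0,\dots,0),
$$
where $T_0$ has size $n-1$ and trace zero. Write $T_0=T_++T_-$ with $T_+$ upper triangular and $T_-$ strictly lower triangular, and put
$$
H=T_++J_{n-1}-J_{n-1}^{\,t},\qquad K=T_--J_{n-1}+J_{n-1}^{\,t}.
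$$
The trace zero matrices
$$
B'=\left[\begin{matrix}H&w\cr u&-\tr H\end{matrix}\right]\quad\text{and}\quad
C'=\left[\begin{matrix}K&0\cr v&-\tr K\end{matrix}\right]
$$
add up to $T$. The first is a Hessenberg matrix, and the second becomes one when the order of the first $n-1$ basis vectors is reversed. This proves the claim.

By Lemma \ref{hess}, changing the first $n-1$ entries in the last columns of $B'$ and $C'$ produces matrices $B$ and $C$ similar to $B_0$ and $C_0$. The nonzero entries of $R=T-B-C$ are confined to these $n-1$ positions, so $R$ is nilpotent of rank at most one.
\end{proof}

Some assumption on the characteristic is needed in Theorem \ref{lin1}.

\begin{example}\label{ex2}
Let $n=2$ and let $F$ have characteristic $2$. Then ${\rm sl}_2(F)$ is spanned by $I$, $e_{1,2}$, and $e_{2,1}$, and $[e_{1,2},e_{2,1}]=I$. Since $\W\subseteq{\rm sl}_2(F)$, every commutator of two matrices from $\W$ is scalar.
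\end{example}

\section{Main theorem}

An element $f$ of the free algebra $F\langle X_1,X_2,\dots\rangle$ is {\em multilinear} if, after renaming the variables, it has the form
$$
f=\sum_{\pi\in S_m}\lambda_\pi X_{\pi(1)}\cdots X_{\pi(m)}
$$
with $m\ge1$ and $\lambda_\pi\in F$. Its {\em image} $f(\A)$ is the set of all {\em values} $f(A_1,\dots,A_m)$, $A_i\in\A$. This set is closed under similarity and, by multilinearity, under multiplication by scalars. There is thus no difference between sums and linear combinations of values.

We say that $f$ is {\em nonscalar on $\A$} if $f(\A)$ contains a nonscalar matrix, that is, if $f$ is neither a polynomial identity nor a central polynomial of $\A$. In the two excluded cases the image is $\{0\}$ or $FI$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $n\ge2$, let $F$ be an algebraically closed field whose characteristic does not divide $n$, and let $f$ and $g$ be multilinear polynomials that are nonscalar on $\A=M_n(F)$.
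\begin{enumerate}
\item[(a)] Every $T\in\A$ equals $BC$ for some $B\in f(\A)$ and $C\in g(\A)$.
\item[(b)] Every $T\in{\rm sl}_n(F)$ equals $[B,C]$ for some $B\in f(\A)$ and $C\in g(\A)$.
\item[(c)] The set $f(\A)+g(\A)$ equals ${\rm sl}_n(F)$ if all values of $f$ and $g$ have trace zero, and equals $\A$ otherwise.
\end{enumerate}
\end{theorem}

With one more summand, we can dispense with all assumptions on the field.

\begin{theorem}\label{anyfield}
Let $F$ be any field, let $n\ge2$, and let $f_1,f_2,f_3$ be multilinear polynomials that are nonscalar on $\A=M_n(F)$. Then
$$
{\rm sl}_n(F)\subseteq f_1(\A)+f_2(\A)+f_3(\A).
$$
Consequently, for every multilinear polynomial $f$, each element of the linear span of $f(\A)$ is a sum of four values of $f$.
\end{theorem}

The closest earlier result is in \cite{KMR2}. It says that, over an infinite field, a multilinear polynomial that is nonscalar on $\A$ has an invertible value in $\A_1$. Together with the triangular decompositions used in \cite{BS2}, this would already give the part of (c) concerning nonscalar matrices. Statement (a) requires more, since it calls for values of small rank. These lie on the boundary of the set produced in \cite{KMR2}, and images of polynomials need not be closed.

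To reach the boundary we will use three facts about equivariant Chow rings. In them, $F$ is algebraically closed, of any characteristic, and $G$ is the torus of invertible diagonal matrices in $\A$. For a smooth variety $Y$ with an action of $G$, we write $\CH(Y)$ and $\CH_G(Y)$ for its ordinary and equivariant Chow rings, graded by codimension.

\begin{enumerate}
\item[(I)] The equivariant Chow ring of a point is the polynomial ring $\Z[t_1,\dots,t_n]$, where $t_k$ is the first Chern class of the character given by the $k$th diagonal entry. Each $\CH_G(Y)$ is an algebra over this ring. Equivariant morphisms induce algebra homomorphisms that are compatible with Chern classes. In particular, the first Chern class of an equivariant line bundle restricts, at a fixed point, to the character by which $G$ acts on the fibre \cite[Sections 2 and 3]{EG}.

\item[(II)] Let $V_1,\dots,V_m$ be finite-dimensional $G$-modules and let $U$ be a $G$-stable open subset of $\PP(V_1)\times\dots\times\PP(V_m)$. Then the $\Z[t_1,\dots,t_n]$-algebra $\CH_G(U)$ is generated by the first Chern classes of the $m$ tautological line bundles. This combines the projective bundle formula with the surjectivity of restriction to an open subset \cite[Sections 2 and 3]{EG}.

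\item[(III)] The kernel of the forgetful homomorphism $\CH_G(Y)\to\CH(Y)$ is the ideal generated by $t_1,\dots,t_n$ \cite[Section 2.3]{Br}.
\end{enumerate}

We begin with a well-known lemma (see \cite{KMR1, KMR2}), which holds over any field.

\begin{lemma}\label{units}
Let $f(X_1,\dots,X_m)$ be multilinear and nonscalar on $\A$, and let $0\ne j\in\Z/n\Z$. Then there are indices $a_i,b_i$ and a scalar $c\ne0$ such that
\begin{equation}\label{shift}
f(e_{a_1+k,b_1+k},\dots,e_{a_m+k,b_m+k})=c\,e_{1+k,1+j+k}
\end{equation}
for all $k$. Moreover, $\sum_i(b_i-a_i)=j$ in $\Z/n\Z$, and
\begin{equation}\label{weight}
\sum_{i=1}^m(t_{a_i}-t_{b_i})=t_1-t_{1+j}
\end{equation}
in $\Z[t_1,\dots,t_n]$. In particular, $f(\A)$ contains all nilpotent matrices of rank at most one.
\end{lemma}

\begin{proof}
A nonscalar matrix is similar to one whose $(1,1+j)$-entry is nonzero. By multilinearity, this entry is therefore nonzero in some value $f(e_{a_1,b_1},\dots,e_{a_m,b_m})$. The product of these matrix units, taken in a suitable order, must be $e_{1,1+j}$. Telescoping gives both formulas in the second assertion. If their product in another order is nonzero, it is a matrix unit $e_{p,q}$ with $t_p-t_q=t_1-t_{1+j}$, and so it is again $e_{1,1+j}$. This proves \eqref{shift} for $k=0$. Conjugation by cyclic permutation matrices gives the other cases.
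\end{proof}

The next proposition is the key step.

\begin{proposition}\label{key}
Let $F$ be algebraically closed and let $f$ be multilinear and nonscalar on $\A$. Then $\A_j\subseteq f(\A)$ for every nonzero $j\in\Z/n\Z$.
\end{proposition}

\begin{proof}
Take $a_i,b_i$ from Lemma \ref{units} and set $V_i=\A_{b_i-a_i}$. Then $f$ maps $V_1\times\dots\times V_m$ into $\A_j$. The torus $G$ acts on each $V_i$ by conjugation, and
$$
U=\bigl\{([A_1],\dots,[A_m])\in\PP(V_1)\times\dots\times\PP(V_m)\,\big|\,f(A_1,\dots,A_m)\ne0\bigr\}
$$
is open and $G$-stable. By \eqref{shift}, it contains the $n$ fixed points
$$
x_k=\bigl([e_{a_1+k,b_1+k}],\dots,[e_{a_m+k,b_m+k}]\bigr),\qquad k=0,\dots,n-1.
$$
Let $L_i$ be the tautological line bundle on $U$ whose fibre is $FA_i$, and let $h_i\in\CH_G(U)$ be its equivariant first Chern class.

Suppose that some $B\in\A_j$ is not a value of $f$. Then $B\ne0$, and no nonzero multiple of $B$ is a value. Composing $f$ with the quotient map $\A_j\to\A_j/FB$ thus embeds the line bundle $L=L_1\otimes\dots\otimes L_m$ as a subbundle of the trivial bundle of rank $n-1$ on $U$. In other words, $L$ is the pullback of the tautological line bundle under a morphism $U\to\PP^{n-2}$. Hence $c_1(L)^{n-1}=0$ in $\CH(U)$.

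By (III), the class $(h_1+\dots+h_m)^{n-1}$ lies in the ideal generated by $t_1,\dots,t_n$. Using (II) and taking homogeneous components, we obtain a relation
\begin{equation}\label{rel}
(h_1+\dots+h_m)^{n-1}=Q(h_1,\dots,h_m;t_1,\dots,t_n)
\end{equation}
in $\CH_G(U)$. Here $Q$ is a homogeneous polynomial of degree $n-1$ with integer coefficients, and each of its monomials involves some $t_l$. Its total degree in the first $m$ variables is therefore at most $n-2$.

We now restrict \eqref{rel} to $x_k$. By (I), this replaces $h_i$ by $t_{a_i+k}-t_{b_i+k}$ and yields an identity in $\Z[t_1,\dots,t_n]$. Whatever the characteristic of $F$, we may substitute complex numbers into such an identity. Let $\omega\in\C$ be a primitive $n$th root of unity and substitute $t_l=\omega^l$. Then $h_i$ becomes $\omega^kz_i$, where
$$
z_i=\omega^{a_i}-\omega^{b_i}
$$
does not depend on $k$. It follows that
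$$
p(s)=(z_1+\dots+z_m)^{n-1}s^{n-1}-Q(sz_1,\dots,sz_m;\omega,\omega^2,\dots,\omega^n)\in\C[s]
$$
vanishes at the $n$ distinct points $s=\omega^k$. On the other hand, \eqref{weight} gives
$$
z_1+\dots+z_m=\omega-\omega^{1+j}\ne0,
$$
so $p$ has degree exactly $n-1$. This is a contradiction.
\end{proof}

Only the case $j=1$ is needed below, but the other cases give further values. If $d>1$ divides $n$, then, after a permutation of the basis, $\A_{n/d}$ consists of the direct sums of $n/d$ cyclic shifts of size $d$ with arbitrary weights. Hence $f(\A)$ contains every diagonalizable matrix $T$ that is similar to $\zeta T$ for some $n$th root of unity $\zeta\ne1$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key}, both $f(\A)$ and $g(\A)$ contain $\W$. Statements (a) and (b) thus follow from the corresponding parts of Theorem \ref{lin1}.

A nonzero matrix of trace zero is nonscalar. Theorem \ref{lin1}(c), with $D=S=\sum_k e_{k,k+1}$, therefore shows that ${\rm sl}_n(F)\subseteq f(\A)+g(\A)$. To finish the proof of (c) we may assume, by symmetry, that $f$ has a value with nonzero trace. We have to represent a given $T$ with $\tr T\ne0$.

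The tuples at which $f$ has nonzero trace form a nonempty Zariski open subset of $\A^m$. So do the tuples at which $f$ has $n$ distinct eigenvalues, because $S\in f(\A)$. These two sets meet. After scaling, we obtain $D\in f(\A)$ with distinct eigenvalues and $\tr D=\tr T$. If $T$ is nonscalar, Theorem \ref{lin1}(c) applies.

For scalar $T$ it suffices to show that $I\in f(\A)$, since $0\in g(\A)$. Let $\varepsilon\in F$ be a primitive $n$th root of unity and let $P=\diag(\varepsilon,\dots,\varepsilon^n)$. The matrices $P^aS^b$, $0\le a,b<n$, form a basis of $\A$ and commute up to scalar factors, and $I$ is the only one of them with nonzero trace. The value of $f$ at a tuple of these matrices is a multiple of one of them. By multilinearity, some such value has nonzero trace, and it must be a nonzero multiple of $I$.
\end{proof}

\begin{corollary}\label{cor}
Let $F$ and $\A$ be as in Theorem \ref{main}.
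\begin{enumerate}
\item[(a)] If $f$ and $g$ are multilinear polynomials in disjoint sets of variables, both nonscalar on $\A$, then the image of $fg$ is $\A$ and the image of $[f,g]$ is ${\rm sl}_n(F)$.
\item[(b)] The image in $\A$ of a nonzero multilinear polynomial is either $\A$ or the image of one of its irreducible factors. Hence the L'vov--Kaplansky conjecture holds for $\A$ if it holds for irreducible multilinear polynomials.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) restates Theorem \ref{main}(a) and (b). For (b), write $f=f_1\cdots f_r$ with irreducible $f_i$. The free algebra is a domain graded by the degree in each variable, so the $f_i$ are multilinear in pairwise disjoint sets of variables. Thus $f(\A)=f_1(\A)\cdots f_r(\A)$. If some $f_i$ is an identity of $\A$, or if all of them are central, the assertion is clear. Otherwise we can delete the central factors, as their image is $FI$. If one factor remains, we are done. If more remain, then the product of the images of the first two is $\A$, and each of the others has the invertible value $S$. Hence $f(\A)=\A$.
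\end{proof}

For Theorem \ref{anyfield} we need a nonderogatory value over an arbitrary field. For infinite fields this is the result of \cite{KMR2} mentioned above. Its proof chooses a generic point, which a finite field may not provide. We get around this by using a different grading of $\A$.

\begin{lemma}\label{cyclic}
Let $F$ be any field and let $f$ be multilinear and nonscalar on $\A$. Then $f(\A)$ contains a matrix whose minimal polynomial is $s^n-\gamma$ for some nonzero $\gamma\in F$. This matrix is nonderogatory and has trace zero.
\end{lemma}

\begin{proof}
Suppose first that $F$ is infinite, and apply Lemma \ref{units} with $j=1$. The map $f$ sends $\prod_i\A_{b_i-a_i}$ into $\A_1$, and by \eqref{shift} none of its $n$ coordinates is the zero polynomial. Hence there is a value $B\in\A_1$ all of whose $n$ coordinates are nonzero. The powers $B^k\in\A_k$, $0\le k<n$, are nonzero and therefore linearly independent, while $B^n$ is a nonzero scalar matrix.

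Now let $F$ be finite. Let $E$ be its extension of degree $n$ and let $\sigma$ generate the Galois group. By the linear independence of field automorphisms,
$$
\A\cong{\rm End}_F(E)=E\oplus E\sigma\oplus\dots\oplus E\sigma^{n-1},
$$
and this is a grading by $\Z/n\Z$. The nilpotent matrices of rank one span ${\rm sl}_n(F)$, so by Lemma \ref{units} the span of $f(\A)$ has codimension at most one in $\A$. As $\dim_F E\sigma=n\ge2$, some value of $f$ has a nonzero component in $E\sigma$. By multilinearity, the same is true of a value at homogeneous arguments. Such a value is itself homogeneous, so it equals $B=a\sigma$ with $0\ne a\in E$. Again the powers $B^k\in E\sigma^k$, $0\le k<n$, are linearly independent, and $B^n$ is multiplication by the norm of $a$, a nonzero element of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anyfield}]
For $n\ge3$, take $B_0\in f_1(\A)$ and $C_0\in f_2(\A)$ as in Lemma \ref{cyclic} and apply Theorem \ref{lin2}. The third summand lies in $f_3(\A)$ by Lemma \ref{units}. For $n=2$, the nilpotent matrices
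$$
e_{1,2},\qquad e_{2,1},\qquad e_{1,1}-e_{1,2}+e_{2,1}-e_{2,2}
$$
form a basis of ${\rm sl}_2(F)$, and Lemma \ref{units} alone gives the result.

The last assertion is trivial if all values of $f$ are scalar. Otherwise, let $T$ lie in the span of $f(\A)$. Since $f(\A)$ is closed under scalar multiplication, it contains a matrix $D$ with $\tr D=\tr T$. By the first part, $T-D$ is a sum of three values of $f$.
\end{proof}

Finally, multilinearity cannot be weakened to homogeneity in Theorem \ref{main}.

\begin{example}
Let $\A=M_2(\C)$ and $f=g=[X_1,X_2]^3$. A trace zero matrix $B\in\A$ satisfies $B^3=-\det(B)B$. Hence $f$ has nonscalar values, but each of its values is either zero or invertible. No matrix of rank one is a product of values of $f$.
\end{example}

\end{document}
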